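\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\bigskip}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\ii{{\mathrm i}}
\def\sgn{\operatorname{sgn}}
\def\T{{\mathsf T}}
\def\Nn{{\mathsf N}}
\def\dd{{\mathsf d}}
\def\A{{\mathcal A}}

\title{Sharp exponents for nonnegative cosine polynomials\\ with monotone integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
Belov and Konyagin showed in 1996 that the least constant term of a nonnegative cosine polynomial
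of degree $n$ with nonincreasing positive integer coefficients lies between $\log^2 n/\log\log n$
and $\log^3 n$, up to constants. We prove that it is $(\log n)^{3+o(1)}$.
We also find the exponent in the Erd\H{o}s--Szekeres problem for products with nonincreasing
multiplicities: the least maximum on the unit circle of such a product of $n$ factors is
$\exp((\log n)^{4+o(1)})$. The proofs use entropy and eigenvalues of local operators.
}

\section{Introduction}
\label{sec:introduction}

The nonnegativity of a trigonometric polynomial can be exploited in two ways.
One can integrate the polynomial against kernels chosen in advance.
Alternatively, one can form the matrix $\psi(x-y)$ from its coefficients, let $x,y$ run over a set
built from the frequencies themselves, and look at the eigenvalues.
Local operators of the second kind are the main tool of Shkredov's paper \cite{Sh}, where they
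give bounds for additive energies. Here we apply them to an extremal problem of harmonic analysis.

Consider polynomials
\begin{equation}\label{f:cos}
    a_0+\sum_{k\ge1}a_k\cos k\theta\ge0\quad(\theta\in\R)\,,\qquad a_k\in\Z\,,\quad a_1\ge a_2\ge\dots\ge0\,.
\end{equation}
Let $K^\downarrow_Z(n)$ be the least possible $a_0$ when $\sum_{k\ge1}a_k=n$, and let
$M^\downarrow_Z(n)$ be the least possible $a_0$ when the degree is $n$.
This is the monotone case of Chowla's cosine problem for multisets.
For sets of $n$ distinct frequencies the constant term must be a power of $n$, see \cite{Bedert,Shankar}.
With repetitions it can be far smaller. The best bounds that we know of are in \cite{BK}.

\begin{theorem}[Belov--Konyagin]
For $n\ge3$ one has
$$
    \frac{\log^2n}{\log\log n}\ll K^\downarrow_Z(n)\ll M^\downarrow_Z(n)\ll\log^3n\,.
$$
\label{t:BK}
\end{theorem}

Our first result closes the gap between the exponents $2$ and $3$.

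\begin{theorem}
Both $K^\downarrow_Z(n)$ and $M^\downarrow_Z(n)$ are equal to $(\log n)^{3+o(1)}$.
\label{t:cos}
\end{theorem}

Much of the interest in (\ref{f:cos}) comes from the problem of Erd\H{o}s and Szekeres \cite{ES},
who asked for the growth of
$$
    f(n)=\min\ \max_{|z|=1}\ \prod_{k\ge1}|1-z^k|^{a_k}\,,
$$
the minimum being over nonnegative integers $a_k$ with sum $n$.
The upper bounds of Atkinson \cite{At}, Odlyzko \cite{Od} and Kolountzakis \cite{Ko} all pass through
nonnegative cosine polynomials. The record $\log f(n)\ll\log^4n$ is a consequence of
Theorem \ref{t:BK} (see \cite{BC} for the history).
So it holds for the quantity $f^\downarrow(n)$, defined like $f(n)$ but with $a_1\ge a_2\ge\dots$.
We show that its exponent is best possible in this class.

\begin{theorem}
One has $\log f^\downarrow(n)=(\log n)^{4+o(1)}$.
\label{t:ES}
\end{theorem}

Our argument needs monotonicity, and the order of $\log f(n)$ itself remains open.
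Both theorems are deduced from the following statement on sums of sines.

\begin{theorem}
Let $\varphi(\theta)=\sum_{k\ge1}\alpha_k\sin k\theta$, where $\alpha_1=1$ and $0\le\alpha_k\le k^{-2}$.
Let $\lambda_1,\dots,\lambda_K$ be positive reals, not necessarily distinct, $N=\max_p\lambda_p$,
and $F(\theta)=\sum_p\varphi(\lambda_p\theta)$. Suppose that $F^-=\max(-F,0)$ satisfies
\begin{equation}\label{f:hyp}
    \int_0^tF^-(\theta)\,d\theta\le\frac tN\qquad\mbox{for all }0<t\le1\,.
\end{equation}
Then $K\ge(\log N)^{3-o(1)}$ as $N\to\infty$.
\label{t:main}
\end{theorem}

Here is the reason for the exponent. Suppose that the frequencies occupy $L$ scales, with $M$ of them on each.
Take a random sum of a little fewer than $L$ frequencies, and join two of its values if they differ by a frequency.
This graph has an eigenvalue of size about $L\sqrt M$.
Positivity bounds by about $M$ a different matrix, in which every edge carries the sign of $y-x$.
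We construct a multiplier of small norm that removes the signs, and conclude that $M$ is at least about $L^2$.
The main difficulty is that (\ref{f:hyp}) is one--sided. It allows a few scales to carry far more than $M$
frequencies, and we control these scales by an induction on principal eigenvalues.

From \cite{Sh} we take the viewpoint of local operators; eigenfunctions and
weights also appear there.
The gain $L\sqrt M$ is akin to the eigenvalue of a Hamming ball in \cite{FT}.
The multiplier combines the chain rule for relative entropy, Schoenberg's description of
positive definite kernels \cite{Sch}, and the logarithmic bound for triangular truncation \cite{KP}.
The same exponent $3$ appears in Bourgain's random construction of small sums of sines \cite{Bo}.

Sections \ref{sec:definitions} and \ref{sec:preliminaries} fix the notation and select the scales.
The weight and the multiplier are built in section \ref{sec:weight}.
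Section \ref{sec:eigenvalues} turns positivity into bounds for eigenvalues.
Theorem \ref{t:main} is proved in section \ref{sec:sines}, and Theorems \ref{t:cos}, \ref{t:ES}
in section \ref{sec:products}.

\section{Definitions}
\label{sec:definitions}

Logarithms are natural unless a base is shown, $\ii=\sqrt{-1}$, $B(x,r)=[x-r,x+r]$,
and $\|\nu\|$ is the total mass of a measure $\nu$.

Until the end of section \ref{sec:sines} we work under the assumptions of Theorem \ref{t:main},
and we may suppose that $K\le\log^3N$. Fix $\eps\le1/100$ with $1/\eps$ a positive integer.
Implied constants may depend on $\eps$, and $N$ is large in terms of $\eps$.
Let $R=2^\tau$ be the least power of two with $R\ge\log^{100}N$, and put
$$
    L=\Big\lfloor\frac{\log N}{\log R}\Big\rfloor\,,\qquad Q=L^\eps\,,\qquad
    P=\lfloor L^{\eps^2/100}\rfloor\,,\qquad h=\log P\,.
$$
Then $L=(\log N)^{1-o(1)}$, $K\le L^4$, $R\ge L^{100}$ and $\tau\asymp h\asymp\log L$.
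It suffices to prove that $K\ge L^3/Q^{22}$.

Introduce the symmetric measure $\sigma=\sum_{p,k}\alpha_k(\delta_{k\lambda_p}+\delta_{-k\lambda_p})$.
We have $\|\sigma\|\le4K$ and
\begin{equation}\label{f:F}
    F(\theta)=\frac1{2\ii}\int\sgn(\xi)\,e^{\ii\xi\theta}\,d\sigma(\xi)\,.
\end{equation}
A number $\xi$ has {\it scale} $\ell\in\Z$ if $R^\ell\le|\xi|<R^{\ell+1}$.
Let $\sigma_\ell$ be the restriction of $\sigma$ to this scale, and let $M_\ell$ be the number of $p$
such that $\lambda_p$ has scale $\ell$. The terms with $k>R$ have total mass at most $1$, so
\begin{equation}\label{f:mass}
    \|\sigma_\ell\|\le4(M_\ell+M_{\ell-1})+1\,,\qquad\sum_{\ell>L+1}\|\sigma_\ell\|\le1\,.
\end{equation}

\section{Preliminaries}
\label{sec:preliminaries}

We use Markov's inequality: a polynomial $p$ of degree $n$ satisfies $\max|p'|\le2n^2\max|p|$
on an interval of length $1$. We also use that for integers $|a|,|b|\le L^3$,
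\begin{equation}\label{f:order}
    1_{a\ge b}=\frac1{2\pi}\int_0^{2\pi}{\mathcal D}(\theta)e^{\ii a\theta}e^{-\ii b\theta}\,d\theta\,,\qquad
    {\mathcal D}(\theta)=\sum_{t=0}^{2L^3}e^{-\ii t\theta}\,,\qquad\|{\mathcal D}\|_1\ll\log L\,.
\end{equation}
The next lemma is the one--sided maximal inequality.

\begin{lemma}
Let $e_j\ge0$ for $j\in\Z$, and $\beta>0$. There are at most $\beta^{-1}\sum_je_j$ integers $j$
such that $e_j+\dots+e_{j+u-1}>\beta u$ for some $u\ge1$.
\label{l:max}
\end{lemma}
\begin{proof}
Going from left to right, cover any finite set of such $j$ by disjoint intervals $[j,j+u)$ with this property.
\end{proof}

\begin{lemma}
For $1\le j\le L-1$ we have $M_{j-1}+M_j\ge1$.
\label{l:gaps}
\end{lemma}
\begin{proof}
Put $r=R^j$ and
$$
    I(y)=r\int_0^\infty F(\theta)e^{-r\theta-\ii y\theta}\,d\theta
        =\frac1{2\ii}\int\frac{\sgn(\xi)\,d\sigma(\xi)}{1-\ii(\xi-y)/r}\,.
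$$
If $M_{j-1}=M_j=0$, then the set $r/\sqrt R\le|\xi|\le r\sqrt R$ has measure $O(K/\sqrt R)$, and so $I(0)=o(1)$.
Integration by parts, (\ref{f:hyp}) and $|F|\le2K$ give $r\int_0^\infty F^-e^{-r\theta}d\theta=o(1)$.
Hence $|I(N)|\le I(0)+o(1)=o(1)$.
But the atom at $N$ shows that ${\rm Re}\,(2\ii I(N))\ge1-2K(r/N)^2=1-o(1)$, a contradiction.
\end{proof}

Let $n_t$ be the number of $\ell\in[0,L]$ with $M_\ell\ge Q^t$.
Then $n_0\ge L/3$ by the lemma, and $n_{4/\eps+1}=0$.
Take the least $t\ge0$ with $n_{t+1}\le P^{-10}n_t$, and put
$$
    L_1=n_t\,,\qquad M=\lceil Q^t\rceil\,,\qquad M^*=9QM\,.
$$
We have $L_1\ge P^{-40/\eps}L/3\ge L/Q$ and $K\ge ML_1$.

\begin{definition}
A scale $\ell\ge1$ is heavy if $\|\sigma_\ell\|>M^*$.
An integer $j\ge2$ is regular if for every $u\ge1$ the interval $[j-1,j-1+u)$ contains
at most $uP^{-8}$ heavy scales.
\end{definition}

By (\ref{f:mass}) there are at most $2P^{-10}L_1$ heavy scales, and none exceeds $L+1$.
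By Lemma \ref{l:max} only $o(L_1)$ integers $j\ge2$ are not regular. Therefore the set
$$
    \A=\{\ell\ :\ L_1/5<\ell\le L\,,\ \ell\mbox{ is regular}\,,\ M_\ell\ge M\}
$$
satisfies $L/(2Q)\le|\A|\le L$.

\section{Weighted sumsets}
\label{sec:weight}

For each $\ell\in\A$ select $M$ indices $p$ with $\lambda_p$ of scale $\ell$.
There are $n_*=M|\A|$ selected indices. Let $\zeta=\lambda_p$ for a uniformly random selected $p$.
Put $\varkappa=L/Q^{10}$ and $X=\sum_p\eta_p\lambda_p$, where $p$ runs over the selected indices and
the $\eta_p$ are Poisson variables of mean $\varkappa/n_*$, independent of each other and of $\zeta$.
Our weight $\mu$ is the law of $X$. Put also
$$
    Y=X+\zeta\,,\qquad K_0=1+n_*/\varkappa\le2MQ^{10}\,.
$$
The point $X$ is determined by the number of its summands, which is Poisson with mean $\varkappa$,
and by the list of their indices. So its entropy satisfies
\begin{equation}\label{f:entropy}
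    H:=\E\log(1/\mu(X))\ll\varkappa\log L\,.
\end{equation}
Also, the laws of $X$ and $Y$ are at total variation distance $O(\varkappa^{-1/2})=o(1)$.

\begin{lemma}
We have $\E\,(\mu(X)/\mu(Y))\le K_0$.
\label{l:ratio}
\end{lemma}
\begin{proof}
Put $a=\varkappa/n_*$. For the Poisson law $a\mu(x)=\E\,\eta_p1_{X=x+\lambda_p}$.
By Cauchy--Schwarz, $a^2\mu(x)^2\le\mu(x+\lambda_p)\,\E\,\eta_p^21_{X=x+\lambda_p}$.
Hence $\sum_x\mu(x)^2/\mu(x+\lambda_p)\le a^{-2}\E\eta_p^2=K_0$.
\end{proof}

We now smooth the weight. For $i\in\Z$ and $x\in\R$ put $\mu_i(x)=\sum_y\mu(y)e^{-|x-y|/2^i}$.
This is at most $1$, increases with $i$, and $\log\mu_i$ is $2^{-i}$--Lipschitz.
Let $\Theta_i$ be independent of each other and of $X,\zeta$, equal to $0$ with probability $1/4$,
and otherwise distributed with density $2^{-i-1}e^{-|t|/2^i}$.
The characteristic function of $\Theta_i$ is $(1+4^{i-1}t^2)/(1+4^it^2)$.
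So $Z_i=\sum_{i'\le i}\Theta_{i'}$ has density $2^{-i-1}e^{-|t|/2^i}$. Define
$$
    U_i(x)=\E\log\mu_i(x+Z_i)\,,\qquad v_i(x)=-\E\,\sgn(\Theta_i)\log\mu_i(x+Z_i)\,,
$$
and $D_i(x,y)=U_i(x)-U_i(y)$. Then
\begin{equation}\label{f:lip}
    U_i\mbox{ and }v_i\mbox{ are }2^{-i}\mbox{--Lipschitz}\,,\qquad|U_i-\log\mu_i|\le1\,,\qquad|v_i|\le1\,.
\end{equation}
The step from $X$ to $Y$ changes these quantities very little in total. Write $\rho(t)=\sqrt{1+t^2}-1$.

\begin{lemma}
Let $D_i=D_i(X,Y)$. If $i\le i'$ then $\E(e^{D_{i'}-D_i}\mid\zeta)\le1$.
For any finite family of intervals $[i,i']$ with integer ends and disjoint interiors,
$$
    \E\sum_{[i,i']}\rho(D_i-D_{i'})\ll\log L\,.\qquad\mbox{Also}\qquad
    \E\sum_i\rho(v_i(Y)-v_i(X))\ll\log L\,.
$$
\label{l:stable}
\end{lemma}
\begin{proof}
The variable $X+Z_i$ has density $p_i=2^{-i-1}\mu_i$. Put $\tilde D_i=\log(p_i(X+Z_i)/p_i(Y+Z_i))$.
This is a bounded variable and $D_i=\E(\tilde D_i\mid X,\zeta)$.
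Since $p_{i'}$ is the convolution of $p_i$ with the law of $Z_{i'}-Z_i$, we get
$$
    \E(e^{\tilde D_{i'}-\tilde D_i}\mid\zeta)=\int p_{i'}(z+\zeta)\frac{p_{i'}(z)}{p_{i'}(z+\zeta)}\,dz=1\,.
$$
Jensen's inequality gives the first claim.
Next, $\E e^{-\tilde D_i}=1$, and $\E e^{\tilde D_i}=\E\int p_i(z)^2/p_i(z+\zeta)\,dz\le K_0$ by
Cauchy--Schwarz and Lemma \ref{l:ratio}. So $0\le\E\tilde D_i\le\log K_0$.
As $\rho(t)\ll t+e^{-t}-1$, we have
$$
    \E\rho(\tilde D_i-\tilde D_{i'})\ll\E\tilde D_i-\E\tilde D_{i'}\,.
$$
In particular $\E\tilde D_i$ decreases with $i$, and the right sides add up to at most $\log K_0\ll\log L$.
The function $\rho$ is convex and even. So the remaining claims follow from Jensen's inequality and the identity
$v_i(Y)-v_i(X)=\E(\sgn(\Theta_i)(\tilde D_i-\tilde D_{i-1})\mid X,\zeta)$.
\end{proof}

Call a point $x$ {\it clear} at $\ell$ if $\mu_{\tau(\ell+3)}(x)\le(1+P^{-30})\mu_{\tau(\ell-2)}(x)$.
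Put $\gamma(t)=\E\,\sgn(\Theta_0)|t+Z_0|$.
This is the mean of $t+Z_{-1}$ truncated to $[-|\Theta_0|,|\Theta_0|]$, so $\gamma$ is odd and strictly increasing.

\begin{lemma}
Let $x$ be clear at $\ell$, $R^{\ell-1}\le2^i\le R^{\ell+2}$, and $y=x+2^it$ with $|t|\le10h$. Then
$$
    D_i(x,y)=|t|+O(1)\,,\qquad v_i(y)-v_i(x)=\gamma(t)+o(1)\,.
$$
\label{l:clear}
\end{lemma}
\begin{proof}
Let $B=B(x,R^{\ell-2})$. Outside $B$ the kernel defining $\mu_{\tau(\ell-2)}(x)$ is at most half of
the kernel defining $\mu_{\tau(\ell+3)}(x)$. Hence
$\sum_{w\notin B}\mu(w)e^{-|x-w|/R^{\ell+3}}\ll P^{-30}\mu(B)$.
For $|z-x|\le20h2^i$ it follows that
$$
    \mu_i(z)=\mu(B)\big(e^{-|z-x|/2^i+o(1)}+O(P^{-30})\big)=\mu(B)e^{-|z-x|/2^i+o(1)}\,.
$$
Substitute $z=x+Z_i$ and $z=y+Z_i$.
The event $|Z_i|>10h2^i$ contributes $o(1)$ to the error, because $\log\mu_i$ is Lipschitz.
\end{proof}

We can now define the multiplier. Let $j_0\in[3,L_1/10]$ be an integer, to be chosen in section \ref{sec:sines}.
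Put $i_0=\tau j_0$, and let $S=O(1)$ be the least integer with $P^S\ge\tau(L+5)$.
Let ${\mathcal I}$ be the set of integers $i\in[i_0,\tau(L+1))$ such that $\lfloor i/\tau\rfloor$ is regular.
We use three kinds of functions, which we call {\it coordinates}.

\begin{itemize}
\item The functions $v_i$ for $i\in{\mathcal I}$.
\item The functions $f_I=(U_{\max I}-U_{\min I})/h$ for the {\it basic} intervals
$I=i_0+[aP^s,(a+1)P^s]$ contained in $[i_0,i_0+3P^S]$. Here $a\in\Z$ and $0\le s\le S$.
\item The functions $\bar f_J=\min(U_{\max J}-U_{\min J},\,P^{s-4})/h$ for the distinct intervals
$$
    J=J_s(i)=i_0+[\max(a-1,0)P^s,(a+2)P^s]\,,\qquad a=\lfloor(i-i_0)/P^s\rfloor\,,
$$
where $i\in{\mathcal I}$ and $8\le s\le S$. Note that $[i,i+P^s]\subseteq J_s(i)$.
\end{itemize}
There are at most $L^2$ coordinates. For a coordinate $f$ write $\Delta f=f(y)-f(x)$.

Fix a smooth even $\chi:\R\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
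Fix a smooth odd $\psi$ of compact support with $0\le\psi\le1$ on $[0,\infty)$,
equal to $0$ on $[0,\gamma(1)/4]$ and to $1$ on $[\gamma(1)/2,2]$. Put
\begin{equation}\label{f:Phi}
    \Phi(x,y)=\sum_{i\in{\mathcal I}}\psi(\Delta v_i)\ \prod_{s=8}^S\chi(\Delta\bar f_{J_s(i)})
        \prod_{I\ {\rm basic},\ \min I\ge i}\big(1-\chi(\Delta f_I)\big)\,.
\end{equation}
The first factor reads the sign of $y-x$. The last product discards a reading if $x$ and $y$ already
differ at a larger scale. The middle product will be needed for the heavy scales.

\begin{corollary}
Let $j_0+2\le\ell\le L+1$, let $x$ be clear at $\ell$, and $R^\ell/2\le|y-x|\le2R^{\ell+1}$.
Then every nonzero term of (\ref{f:Phi}) has the sign of $y-x$.
\label{c:sign}
\end{corollary}
\begin{proof}
Put $t_i=|y-x|/2^i$. If $t_i\le\gamma(1)/4$, the term vanishes by (\ref{f:lip}).
If $\gamma(1)/4<t_i\le10h$, apply Lemma \ref{l:clear}.
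If $t_i>10h$, take $i'>i$ with $5h<t_{i'}\le10h$. For $I=[i',i'+1]$ the lemma gives
$\Delta f_I=t_{i'}/(2h)+o(1)>2$, so the term vanishes.
\end{proof}

By Fourier inversion, $\chi(w)$ and $\ii\psi(w)$ have the form $\int(e^{\ii\omega w}-1)\varsigma(\omega)\,d\omega$
with real Schwartz functions $\varsigma=\varsigma_\chi$ and $\varsigma=\varsigma_\psi$, respectively even and odd. Put
$$
    \Gamma(w)=\int(1-\cos\omega w)\big(|\varsigma_\chi|+|\varsigma_\psi|+Ce^{-\omega^2}\big)\,d\omega\,.
$$
Then $\Gamma(w)\asymp\min(1,w^2)$, and for a large constant $C$ we have $\Gamma\ge\chi$ and $\Gamma\ge|\psi|$. Define
$$
    \dd(x,y)=\sum_I\Gamma(\Delta f_I)+\sum_J\Gamma(\Delta\bar f_J)+\frac1h\sum_i\Gamma(\Delta v_i)\,.
$$
The intervals $I$ and $J$ split into $O(1)$ families with disjoint interiors, and $\min(1,t^2/h^2)\ll\rho(t)/h$.
So Lemma \ref{l:stable} gives $\E\,\dd(X,Y)=O(1)$. Fix a constant $d=d(\eps)>1$ with
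\begin{equation}\label{f:d}
    \Prob(\dd(X,Y)>d-1)\le1/10\,,
\end{equation}
and put $\Psi=P^{-\dd/d}\,\Phi$. Since $|\Phi|\le h\dd$, we have $|\Psi|\le d$ everywhere.

\begin{proposition}
Let ${\mathcal L}(G)=\sum_{x,y}b(x,y)G(x,y)$ be a finite sum with $\sum|b(x,y)|\le L^5$.
Let $\delta\ge1$, and suppose that $|{\mathcal L}(g(x)g'(y))|\le\delta$ whenever $|g|,|g'|\le1$.
Then $|{\mathcal L}(\Psi)|\le\delta(\log L)^{O(1)}$.
\label{p:multiplier}
\end{proposition}
\begin{proof}
Put $\psi_f=\ii\psi(\Delta f)$ if $f$ is one of the $v_i$, and $\psi_f=\chi(\Delta f)$ for the other coordinates.
By a {\it form} we mean a sum $W=\sum_f\vartheta_f\psi_f$ with constant coefficients $|\vartheta_f|\le1$.
Suppose first that the coefficients are real, and consider $G_z=P^{-\dd/d}e^{zW/d}$.
For complex $|z|\le1$ we have $|G_z|\le1$.
For $z\in[-1,1]$, the kernel $G_z$ is a product of factors
$\exp\int(e^{\ii\omega\Delta f}-1)\varsigma(\omega)\,d\omega$ with $\varsigma\ge0$.
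Each factor is the characteristic function of a compound Poisson law, evaluated at $\Delta f$.
So $G_z$ is an average of kernels $g(x)g'(y)$ with $|g|=|g'|=1$.

Thus the entire function ${\mathcal L}(G_z)$ is bounded by $L^5$ in the unit disc and by $\delta$ on $[-1,1]$.
Its Taylor polynomial of degree $\lceil5\log_2L\rceil$ is then bounded by $2\delta$ on $[-1/2,1/2]$.
Markov's inequality, applied $r=O(1)$ times, gives $|{\mathcal L}(P^{-\dd/d}W^r)|\le\delta(\log L)^{O(1)}$.
By polarization, and by splitting coefficients into real and imaginary parts,
\begin{equation}\label{f:forms}
    |{\mathcal L}(P^{-\dd/d}\,W_1\cdots W_r)|\le\delta(\log L)^{O(1)}
\end{equation}
for any forms $W_1,\dots,W_r$.

Choose a constant $d_1$ with $P^{-d_1/d}\le L^{-10}$.
The number of $I$ with $\chi(\Delta f_I)\ne0$ is $O(\dd)$, so it is at most some constant $r$ when $\dd\le d_1$.
Expand the last product in (\ref{f:Phi}), keep the terms of degree at most $r$, and call the result $\Phi'$.
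If $\dd\le d_1$ then $\Phi'=\Phi$. Otherwise
$P^{-\dd/d}|\Phi-\Phi'|\ll L^2(1+\dd)^rP^{-\dd/d}\ll L^{-8}$. So we may replace $\Phi$ by $\Phi'$.

Number the basic intervals. Up to factors of modulus $1$, the kernel $\Phi'$ consists of $r+1$ sums of
products $\psi_{f_1}\psi_{f_2}\cdots$ of bounded length.
The coordinates in each sum have prescribed kinds and obey $O(1)$ conditions.
A condition says that $\min I\ge i$, or that $I$ precedes $I'$ in the numbering, or that $J=J_s(i)$.
Each is given by one or two inequalities $a\ge b$, where $a$ depends on one coordinate and $b$ on another.
By (\ref{f:order}), $\Phi'$ is an integral combination of products of $O(1)$ forms,
with total weight $(\log L)^{O(1)}$. Now apply (\ref{f:forms}).
\end{proof}

\section{Eigenvalues of local operators}
\label{sec:eigenvalues}

Let $\nu$ be a finite atomic measure on $\R$, let $0<\beta\le1/200$ and $j\ge2$.
An atom $x$ is {\it $\beta$--quiet} at $j$ if
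$$
    \nu(B(x,R^{j-1+u}))\le e^{\beta u}\,\nu(B(x,R^{j-1}))\qquad\mbox{for all integers }u\ge1\,.
$$
By Lemma \ref{l:max},
\begin{equation}\label{f:quiet}
    \#\{j\ :\ x\mbox{ is not }\beta\mbox{--quiet at }j\}\le\beta^{-1}\log(\|\nu\|/\nu(x))\,.
\end{equation}

Let $V_j$ be a set of at most $e^{2L}$ atoms that are $\beta$--quiet at $j$.
For $x\in V_j$ the ball $B(x,R^{j-1})$ carries at least $99/100$ of the mass of $B(x,R^{j+1})$.
If two points of $V_j$ are within $R^{j+1}/2$, their small balls must therefore meet.
So $V_j$ splits into {\it clusters} of diameter at most $2R^{j-1}$, at mutual distances greater than $R^{j+1}/2$.
Choose a point $c$ in each cluster, and let $m(c)$ be the mass of the cluster.
A triple $(c,c',\xi)$, where $\xi\in\R$, is called
$$
    \mbox{{\it exact} if }\ |c+\xi-c'|\le R^{j-1/2}\,,\qquad
    \mbox{{\it near} if }\ R^{j-1/2}<|c+\xi-c'|\le R^{j+1/2}\,.
$$
In both cases $\xi$ and one of $c,c'$ determine the other. Put
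$$
    {\mathsf S}(c,c')=\int_{(c,c',\xi)\ {\rm exact}}\sgn(\xi)\,d\sigma(\xi)\,,\qquad
    \Nn_\ell(j)=\int\sum_{(c,c',\xi)\ {\rm near}}\sqrt{m(c)m(c')}\ d\sigma_\ell(\xi)\,.
$$
The matrix ${\mathsf S}$ is real and antisymmetric, and $\Nn_\ell(j)=0$ for $\ell\le j-2$.

\begin{lemma}
For any functions $g,g'$ with $|g|,|g'|\le1$,
$$
    \Big|\sum_{c,c'}{\mathsf S}(c,c')\sqrt{m(c)m(c')}\,g(c)g'(c')\Big|\ll\|\nu\|+\sum_\ell\Nn_\ell(j)\,.
$$
\label{l:twosided}
\end{lemma}
\begin{proof}
Fix a smooth probability density $w$ supported in $[0,1]$, and let $\hat w(t)=\int w(\theta)e^{\ii t\theta}d\theta$.
Let $z$ be a complex vector with $|z(c)|\le2\sqrt{m(c)}$. By (\ref{f:F}),
$$
    \int F\Big(\frac\theta{R^j}\Big)w(\theta)\Big|\sum_cz(c)e^{\ii c\theta/R^j}\Big|^2d\theta
    =\frac1{2\ii}\int\sgn(\xi)\sum_{c,c'}z(c)\overline{z(c')}\,\hat w\Big(\frac{c+\xi-c'}{R^j}\Big)\,d\sigma(\xi)\,.
$$
By (\ref{f:hyp}) the left side is at least $-O(e^{2L}\|\nu\|/N)\ge-\|\nu\|$.
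On the right, $\hat w=1+O(R^{-1/2})$ for exact triples, and $|\hat w|\le1$ for near ones.
Since $\hat w(t)\ll t^{-2}$, for each $\xi$ the remaining values of $|\hat w|$ have row and column sums $O(1/R)$.
As $K\le R^{1/2}$, we obtain
$$
    \frac1\ii\sum_{c,c'}{\mathsf S}(c,c')z(c)\overline{z(c')}\ge-O\Big(\|\nu\|+\sum_\ell\Nn_\ell(j)\Big)\,.
$$
The left side is real and changes sign when $z$ is replaced by $\bar z$.
So the bound holds for its absolute value, and the lemma follows by polarization.
\end{proof}

For a finite set $V\subset\R$ and $r>0$ consider the symmetric nonnegative matrix
$$
    \T(x,y)=\sigma_\ell(B(y-x,r))\,,\qquad x,y\in V\,.
$$

\begin{definition}
Let $\Lambda(\beta)$ be the supremum of the largest eigenvalue of $\T$ over all $\ell,r,V$ for which
there is an integer $1\le j<\ell$ with the following properties.\\
$1)$ The scale $\ell$ is heavy, and $[j,\ell]$ contains at most $\beta(\ell-j)$ heavy scales.\\
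$2)$ We have $r\le R^j$, and distinct points of $V$ are at least $r/2$ apart.\\
$3)$ Every interval of length $4R^{\ell+1}$ contains at most $e^{\beta(\ell-j)}$ points of $V$.\\
The supremum of the empty set is $0$.
\label{d:Lambda}
\end{definition}

The function $\Lambda$ is nondecreasing, and row sums give $\Lambda(\beta)\le20K$.
It controls the near triples, on average over $j$.

\begin{lemma}
Let sets $V_j$ as above be given for $j$ in a finite set ${\mathcal J}$, with the same $\nu$ and $\beta$.
Then for every $\ell$
\begin{equation}\label{f:near1}
    \sum_{j\in{\mathcal J}}\Nn_\ell(j)\ll\|\sigma_\ell\|\,\|\nu\|\,.
\end{equation}
Suppose that $\ell$ is heavy, and that for each $j\in{\mathcal J}$ with $j\le\ell+1$ the interval $[j-1,\ell]$
contains at most $\beta(\ell-j+2)$ heavy scales. Then
\begin{equation}\label{f:near2}
    \sum_{j\in{\mathcal J}}\Nn_\ell(j)\ll\Lambda(10\beta)\,\|\nu\|\log L\,.
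\end{equation}
\label{l:near}
\end{lemma}
\begin{proof}
Take a nonempty ${\mathcal J}'\subseteq{\mathcal J}$ and put $j'=1+\max{\mathcal J}'$.
Let $\nu'$ be the restriction of $\nu$ to the union of the balls $B(x,R^{j-1})$, $x\in V_j$, $j\in{\mathcal J}'$.
For $j\le j'$ cut $\R$ into half--open intervals of length $R^j/2$, which we call generation $j$.
All generations start from one point, uniformly distributed in $[0,R^{j'}/2)$. Fix $\xi$ and put
$$
    {\mathsf H}_j=\sum_{I\ {\rm of\ generation}\ j}\sqrt{\nu'(I-\xi)\,\nu'(I)}\,.
$$
By Cauchy--Schwarz, merging intervals can only increase this sum, and ${\mathsf H}_j\le\|\nu\|$.

Let $(c,c',\xi)$ be near at $j\in{\mathcal J}'$. With probability at least $1/2$, the balls $B(c+\xi,R^{j-1})$ and
$B(c',R^{j-1})$ lie in one interval $I$ of generation $j+1$.
In that case $B(c,R^{j-1})$ and $B(c',R^{j-1})$ carry at least $99/100$ of $\nu'(I-\xi)$ and $\nu'(I)$,
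and these two masses are at least $0.99\,m(c)$ and $0.99\,m(c')$.
No interval of generation $j-1$ meets both $B(c+\xi,R^{j-1})$ and $B(c',R^{j-1})$.
By Cauchy--Schwarz, the subintervals of $I$ contribute at most $\frac15\sqrt{\nu'(I-\xi)\nu'(I)}$ to ${\mathsf H}_{j-1}$.
Different $c'$ give different $I$. Hence
$$
    \sum_{(c,c',\xi)\ {\rm near}}\sqrt{m(c)m(c')}\le4\,\E({\mathsf H}_{j+1}-{\mathsf H}_{j-1})\,,
    \qquad\mbox{and so}\qquad
    \sum_{j\in{\mathcal J}'}\Nn_\ell(j)\le8\,\E\int{\mathsf H}_{j'}\,d\sigma_\ell(\xi)\,.
$$
Taking ${\mathcal J}'={\mathcal J}$ gives (\ref{f:near1}).

For (\ref{f:near2}) only $j\le\ell+1$ matter, and for them $\ell-j+2\ge1/\beta$.
Split them into $O(\log L)$ nonempty groups ${\mathcal J}'$ of the form $u<\ell-j\le2u$, with $u$ a power of two.
In each group $\beta u\ge1/4$ and $\ell-j'\ge u$, and $[j',\ell]$ contains at most $4\beta u$ heavy scales.
Let $V$ be the set of left ends of the intervals $I$ of generation $j'$ with $\nu'(I)>0$, and let $r=R^{j'}$.
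Since $I-\xi$ is covered by two such grid intervals, the integral $\int{\mathsf H}_{j'}\,d\sigma_\ell$
is at most the quadratic form of $\T$ at the vector $(\sqrt{\nu'(I)})$.

It remains to check property $3)$ with $10\beta$.
Let $W$ be an interval of length $4R^{\ell+1}$, and denote concentric triples by $3W$, $3I$.
If the left end of $I$ lies in $V\cap W$, then $3I\subseteq3W$, and $3I$ contains a ball $B(x,R^{j-1})$
with $x\in V_j$, $j\in{\mathcal J}'$.
As $3W\subseteq B(x,R^{\ell+2})$ and $x$ is quiet, $\nu(3I)\ge e^{-5\beta u}\nu(3W)>0$.
So $|V\cap W|\le3e^{5\beta u}\le e^{10\beta u}$.
\end{proof}

The main result of the section says that on a small set a heavy scale behaves like an ordinary one.

\begin{proposition}
We have $\Lambda(1/P)\ll M^*\log L$.
\label{p:heavy}
\end{proposition}
\begin{proof}
We prove that for $\beta\le10^{-5}$
\begin{equation}\label{f:rec}
    \Lambda(\beta)\ll M^*\log L+\beta\,\Lambda(1000\beta)\log^2L\,.
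\end{equation}
Starting from $\beta=1/P$, each of the first $O(1)$ applications multiplies the second term by at most $P^{-1/2}$.
Since $\Lambda\le20K\le20L^4$, the proposition follows.

Let $\ell,j,r,V$ be as in Definition \ref{d:Lambda}, and put $u=\ell-j\ge1/\beta$.
We have $\T(x,y)=0$ for $|x-y|>2R^{\ell+1}$. At the cost of a factor $2$ in the eigenvalue we may therefore assume
that $V$ lies in one interval of length $4R^{\ell+1}$. Then $|V|\le e^{\beta u}$.
Let $f\ge0$ be a principal eigenfunction of $\T$ with $\|f\|_2=1$, and put $\nu(x)=f(x)^2+1/|V|$ on $V$.
Then $\|\nu\|=2$ and $\log(\|\nu\|/\nu(x))\le2\beta u$.

Let $V_t$ be the set of points that are $100\beta$--quiet at $t$.
Let ${\mathcal J}$ be the set of integers $t\in[j+2,\ell-2]$ such that for all $\ell'\in[t-1,\ell+1]$
the interval $[t-1,\ell']$ contains at most $100\beta(\ell'-t+2)$ heavy scales.
By Lemma \ref{l:max} this condition excludes at most $u/50$ values of $t$.
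By (\ref{f:quiet}) each point fails to lie in $V_t$ for at most $u/50$ values.
So any two points of $V$ lie together in $V_t$ for at least $u/2$ values $t\in{\mathcal J}$.

If $x,y\in V_t$ and $|x+\xi-y|\le r$, then their clusters form an exact triple with $\xi$.
For a fixed $\xi$ each $x$ has at most five such $y$, and conversely. By Cauchy--Schwarz,
\begin{equation}\label{f:average}
    \frac u2\,\langle\T f,f\rangle\le5\sum_{t\in{\mathcal J}}{\mathsf E}_t\,,\qquad
    {\mathsf E}_t:=\int\sum_{(c,c',\xi)\ {\rm exact\ at}\ t}\sqrt{m(c)m(c')}\ d\sigma_\ell(\xi)\,.
\end{equation}
Let $\Xi(x)=\sum_b\max(0,1-|x/b-1|)$, where $b$ runs over the powers of two in $[R^\ell/2,2R^{\ell+1}]$.
This function vanishes for $x\le0$, is at least $1/2$ on $[R^\ell/2,2R^{\ell+1}]$,
and is the Fourier transform of a measure of total variation $O(\log L)$.
An exact triple with $c'>c$ has $\xi>0$. By symmetry and Lemma \ref{l:twosided},
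$$
    {\mathsf E}_t\le4\sum_{c,c'}{\mathsf S}(c,c')\sqrt{m(c)m(c')}\ \Xi(c'-c)
        \ll\Big(1+\sum_{\ell'}\Nn_{\ell'}(t)\Big)\log L\,.
$$
Only $j<\ell'\le\ell+1$ contribute, because of the diameter of $V$.
Sum over $t\in{\mathcal J}$. Use (\ref{f:near2}) for the at most $2\beta u$ heavy scales $\ell'$,
and (\ref{f:near1}) for the others. This gives
$$
    \sum_{t\in{\mathcal J}}{\mathsf E}_t\ll\big(uM^*+\beta u\,\Lambda(1000\beta)\log L\big)\log L\,.
$$
Together with (\ref{f:average}) this is (\ref{f:rec}).
\end{proof}

\section{Applications : sums of sines}
\label{sec:sines}

In this section we prove Theorem \ref{t:main}.
Take $\nu=\mu$ and $\beta=P^{-2}$. Let $V_j$ be the set of atoms $x$ with $\mu(x)\ge e^{-L}$ that are
$\beta$--quiet at $j$. Let ${\mathcal J}$ be the set of regular $j\in[3,L_1/10]$, so that $|{\mathcal J}|\gg L/Q$.
By (\ref{f:mass}), Lemma \ref{l:near} and Proposition \ref{p:heavy},
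$$
    \sum_{j\in{\mathcal J}}\sum_\ell\Nn_\ell(j)\ll LM^*\log^2L\,.
$$
By (\ref{f:entropy}) and (\ref{f:quiet}), the average of $1-\mu(V_j)$ over ${\mathcal J}$ is at most
$H/L+P^2H/|{\mathcal J}|=o(1)$. So we can choose $j_0\in{\mathcal J}$ with
$$
    \mu(V_{j_0})=1-o(1)\,,\qquad\sum_\ell\Nn_\ell(j_0)\le Q^3M\,.
$$
From now on clusters and exact triples refer to $V_{j_0}$, and $\Psi$ is built with this $j_0$. Put
$$
    \omega(c,c')=\min(m(c),K_0m(c'))\,,\qquad
    \Sigma=\int\sum_{(c,c',\xi)\ {\rm exact}}\omega(c,c')\,\sgn(\xi)\,\Psi(c,c')\ d\sigma(\xi)\,.
$$
We have
$$
    \omega(c,c')=\sqrt{K_0m(c)m(c')}\ \exp\big(-\tfrac12|\log K_0+\log m(c')-\log m(c)|\big)\,,
$$
and $e^{-|t|/2}$ is a characteristic function. By Lemma \ref{l:twosided}, the matrix $b={\mathsf S}\,\omega$
(entrywise product) satisfies the assumptions of Proposition \ref{p:multiplier} with $\delta\ll\sqrt{K_0}\,Q^3M$.
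Therefore
\begin{equation}\label{f:upper}
    |\Sigma|\le M^{3/2}Q^8(\log L)^{O(1)}\,.
\end{equation}

We bound $\Sigma$ from below by estimating its negative and positive terms separately.
For $j_0+2\le\ell\le L+1$ let $p_\ell$ be the sum of $m(c)$ over all $c$ that are not clear at $\ell$.
A given $c$ fails to be clear at $O(P^{30}\log(1/\mu_{i_0}(c)))$ of these scales, and $\mu_{i_0}(c)\ge m(c)/2$. So
\begin{equation}\label{f:p}
    \sum_\ell p_\ell\ll P^{30}(H+1)\ll P^{31}L/Q^{10}\,,\qquad\sum_\ell\sqrt{p_\ell}\ll P^{16}L/Q^5\,.
\end{equation}

\begin{lemma}
The negative terms contribute $O(ML/Q^3)$ to $\Sigma$.
\label{l:negative}
\end{lemma}
\begin{proof}
Recall that $\omega(c,c')\le m(c)$ and $|\Psi|\le d$. Let $\ell$ be the scale of $\xi$.
If $\ell\le j_0-2$, then $c=c'$ and $\Psi(c,c')=0$.
The scales $j_0-1,j_0,j_0+1$ are not heavy, so together with the scales $\ell>L+1$ they contribute $O(M^*)$.
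For the other scales, Corollary \ref{c:sign} shows that in a negative term $c$ is not clear at $\ell$.
If $\ell$ is not heavy, its contribution is thus $O(M^*p_\ell)$.
We claim that a heavy $\ell$ contributes $O(P^4M^*\sqrt{p_\ell})$. In view of (\ref{f:p}) this proves the lemma.

Let $\ell$ be heavy, let $(c,c',\xi)$ be exact with $\xi$ of scale $\ell$, and suppose that the $i$th term of
$\Phi(c,c')$ is nonzero. Put $j=\lfloor i/\tau\rfloor$ and $t=\tau(\ell+2)$.
By (\ref{f:lip}), $2^i\ll|c'-c|\ll R^{\ell+1}$, so $\ell\ge j-1$.
Since $j$ is regular, $\ell-j+2\ge P^8$, and $t-i>\tau(\ell-j+1)\ge\ell-j+2$.
Define $s\in[8,S]$ by $P^{s-1}<t-i\le P^s$. Then
\begin{equation}\label{f:few}
    [j,\ell]\ \mbox{ contains at most }P^{s-8}\mbox{ heavy scales}\,.
\end{equation}
Take the first basic interval of length $P^{s-2}$ that contains $t$, and the one preceding it.
Let $i'$ be the left end of their union. It depends only on $\ell$ and $s$, and
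$$
    P^{s-2}\le t-i'\le2P^{s-2}\,,\qquad i'>i\,.
$$
For both intervals $|\Delta f_I|\le2$, since the last product in (\ref{f:Phi}) is nonzero.
Also $|D_{i''}(c,c')|\le1$ for $i''\ge t$. So $|D_{i'}(c,c')|\le4h+1$, and
\begin{equation}\label{f:comparable}
    P^{-5}\le\mu_{i'}(c')/\mu_{i'}(c)\le P^5\,.
\end{equation}
Next, $\bar f_{J_s(i)}$ takes different values at $c$ and $c'$, so at one of these points the truncation is not reached.
As $[i',t]\subseteq J_s(i)$, at that point $\log(\mu_t/\mu_{i'})\le P^{s-4}+2$.
By (\ref{f:comparable}) and $\mu_t(c)\asymp\mu_t(c')$, we get
\begin{equation}\label{f:local}
    \mu_t(x)\le\exp(2P^{s-4})\,\mu_{i'}(x)\qquad\mbox{for both }x=c\mbox{ and }x=c'\,.
\end{equation}

Fix $s$, and consider all the negative terms of scale $\ell$ that lead to this $s$.
Put $r=2^{i'}$. Round the points $c,c'$ of these terms to the nearest points of $(r/2)\Z$, and let $V$ be the set obtained.
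Rounding changes $\mu_{i'}$ and $\mu_t$ by bounded factors.
If $W$ is an interval of length $4R^{\ell+1}$, then $\sum_{z\in W\cap(r/2)\Z}\mu_{i'}(z)\ll\min_W\mu_t$.
So (\ref{f:local}) gives $|V\cap W|\ll\exp(2P^{s-4})$.
Put $j'=\lceil i'/\tau\rceil\ge j$. Then $r\le R^{j'}$ and $\ell-j'\ge P^{s-2}/(2\tau)$.
With (\ref{f:few}), this shows that Definition \ref{d:Lambda} applies with $j'$ and $\beta=1/P$.
By Proposition \ref{p:heavy}, the norm of $\T$ on $V$ is $O(M^*\log L)$.

Let $a(z)$ be the sum of $m(c)$ over those $c$ that round to $z$ and are not clear at $\ell$.
Then $\sum_za(z)\le p_\ell$, $a(z)\ll\mu_{i'}(z)$, and $\sum_z\mu_{i'}(z)\ll1$.
If the points $c,c'$ of one of our terms round to $z,z'$, then $|z+\xi-z'|\le r$, and
$a(z)\ll P^5\mu_{i'}(z')$ by (\ref{f:comparable}). Hence these terms contribute
$$
    \ll P^{5/2}\sum_{z,z'\in V}\T(z,z')\sqrt{a(z)\,\mu_{i'}(z')}\ll P^{5/2}M^*\sqrt{p_\ell}\,\log L\,.
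$$
There are $O(1)$ values of $s$, and the claim follows.
\end{proof}

\begin{lemma}
The positive terms contribute $\gg ML/(PQ)$ to $\Sigma$.
\label{l:positive}
\end{lemma}
\begin{proof}
Let $\ell\in\A$ be the scale of $\zeta$, and $i=\lfloor\log_2\zeta\rfloor\in{\mathcal I}$.
Define $i^*$ by $4h<\zeta/2^{i^*}\le8h$, and write $J_s(i)=[b_s,t_s]$. Then $b_s\le i^*$.
We claim that with probability at least $1/2$ the following events all occur.
\begin{itemize}
\item[(a)] $X,Y\in V_{j_0}$, and the chosen point $c$ of the cluster of $X$ is clear at $\ell$.
\item[(b)] $\mu(X)\le10K_0\mu(Y)$ and $\dd(X,Y)\le d-1$.
\item[(c)] $D_{b_s}(X,Y)\ge D_{i^*}(X,Y)-h$ for $8\le s\le S$.
\item[(d)] $\log(\mu_{t_s}(X)/\mu_{b_s}(X))\le P^{s-4}/2$ for $8\le s\le S$.
\end{itemize}
Event (a) fails with probability $o(1)+|\A|^{-1}\sum p_\ell=o(1)$.
Event (b) fails with probability at most $1/5$, by Lemma \ref{l:ratio} and (\ref{f:d}).
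Event (c) fails with probability $O(1/P)$, by Lemma \ref{l:stable}.
For (d), note that $J_s(i)$ is independent of $X$ and equals a given interval with probability at most $P^s/|\A|$,
and that these intervals overlap at most three times.
So the logarithm has mean at most $3P^sH/|\A|$, and (d) fails with probability $O(P^4H/|\A|)=o(1)$.

Assume (a)--(d), and let $c'$ be the chosen point of the cluster of $Y$. The triple $(c,c',\zeta)$ is exact.
Moving $X,Y$ to $c,c'$ changes each coordinate by $O(1/R)$, so $\dd(c,c')\le d$.
Consider the $i$th term of $\Phi(c,c')$. Its first factor is $1$ by Lemma \ref{l:clear}.
Its last product is $1$, since $|D_{i''}(c,c')|\le3$ for $i''\ge i$.
Lemma \ref{l:clear} also gives $D_{i^*}(c,c')\ge4h-O(1)$, so (c) yields $D_{b_s}(c,c')-D_{t_s}(c,c')\ge2h$.
With (d) this gives $\Delta\bar f_{J_s(i)}\ge2$, and the middle product is $1$ too.
The other terms are nonnegative by Corollary \ref{c:sign}. Hence $\Psi(c,c')\ge1/P$.

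By (b), for a fixed $\zeta$ the weight $\omega(c,c')$ is at least one tenth of the probability that
(a)--(d) hold with these $c,c'$. Finally, $\sigma$ dominates $n_*$ times the law of $\zeta$.
So the positive terms contribute at least $n_*/(20P)\gg ML/(PQ)$.
\end{proof}

The two lemmas give $\Sigma\gg ML/(PQ)$. Comparing with (\ref{f:upper}), we get $L\ll\sqrt M\,Q^{10}$.
So $M\ge L^2/Q^{21}$ and $K\ge ML_1\ge L^3/Q^{22}$. Theorem \ref{t:main} is proved.

\section{Applications : products and cosine polynomials}
\label{sec:products}

Let $a_1\ge a_2\ge\dots\ge0$ be integers with sum $n\ge2$, and put
$$
    G(\theta)=-\sum_ka_k\log|1-e^{\ii k\theta}|\,,\qquad\Omega=-\min_\theta G(\theta)\,.
$$
Thus $\log f^\downarrow(n)$ is the least value of $\Omega$.
The link with (\ref{f:cos}) goes back to \cite{At,Od}, and we include its short proof.

\begin{lemma}
If (\ref{f:cos}) holds, then $\Omega\le a_0\log n+1$.
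\label{l:Odlyzko}
\end{lemma}
\begin{proof}
Let $r=1-1/n$. For $|z|=1$ we have $|1-z|\le r^{-1/2}|1-rz|$. Hence
$$
    -G(\theta)\le\frac n2\log\frac1r-\sum_{j\ge1}\frac{r^j}j\sum_{k\ge1}a_k\cos jk\theta\le1+a_0\log\frac1{1-r}\,.
$$
\end{proof}

For $1\le p\le a_1$ let $\lambda_p$ be the number of $k$ with $a_k\ge p$. Then $\sum_p\lambda_p=n$ and
$$
    G=\sum_pG_{\lambda_p}\,,\qquad G_\lambda(\theta)=\sum_{a=1}^\lambda\sum_{k\ge1}\frac{\cos ka\theta}k\,,
$$
with convergence in $L^2$. The function $G+\Omega$ is nonnegative and has mean $\Omega$, so $a_1\le2\Omega$.
Let $K$ be the number of $p$ with $\lambda_p\ge\sqrt n$.

\begin{lemma}
If $\Omega\le\log^4n$, then $K\ge(\log n)^{3-o(1)}$.
\label{l:many}
\end{lemma}
\begin{proof}
Take $\varphi(\theta)=\sum_kk^{-2}\sin k\theta$.
The function $E(x)=\sum_{a\le\lambda}\cos ax-x^{-1}\sin\lambda x$ is $O(1)$ on $(0,\pi]$.
With the $L^1$ bound for the Dirichlet kernel, this gives $\int_0^y|E|\ll y\log2\lambda$ for all $y>0$.
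Let $0<t\le1$. Use this bound for $k\le k_0=\lceil\lambda^2/t\rceil$.
The terms of $G_\lambda$ with $k>k_0$ have $L^2$ norm $O(\lambda k_0^{-1/2})$, and those of $\varphi$ add up to $O(1/k_0)$.
We obtain
$$
    \int_0^t|\theta G_\lambda(\theta)-\varphi(\lambda\theta)|\,d\theta\ll t^2\log^2(2\lambda/t)\,.
$$
Let $F(\theta)=\sum_{\lambda_p\ge\sqrt n}\varphi(\lambda_p\theta)$ and $t\le n^{-9/10}$.
Since $G\ge-\Omega$ and $\varphi(x)\ll\sqrt x$, for large $n$ we have
$$
    \frac1t\int_0^tF^-\ll t\Omega+a_1t\log^2(2n/t)+a_1(t\sqrt n)^{1/2}\ll n^{-1/6}\,.
$$
So Theorem \ref{t:main} applies to the $K$ numbers $\lambda_pn^{-9/10}$.
Their maximum lies between $n^{1/10}/a_1$ and $n^{1/10}$, and the lemma follows.
\end{proof}

\begin{lemma}
If $\Omega\le\log^4n$ and $n$ is large, then $\Omega\gg K\log n$.
\label{l:arcs}
\end{lemma}
\begin{proof}
Let $T=\lfloor\sqrt n\rfloor$, $\kappa(x)=T^{-1}\max(0,1-|x|/T)$, and
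$$
    W(\theta)=\sum_{q\le n^{1/10}}\ \sum_{1\le b\le q,\ (b,q)=1}\ \sum_{x\in\Z}\kappa(x)e^{\ii x(\theta-2\pi b/q)}\,.
$$
The inner sum is a Fej\'er kernel of height $1$, and the fractions $b/q$ are at least $n^{-1/5}$ apart.
So $0\le W\le2$, and the mean of $GW$ is at most the mean of $(G+\Omega)W$, which is at most $2\Omega$.
On the other hand, the mean of $G_\lambda W$ equals
$$
    \sum_{q,b}\ \sum_{k<T}\frac1k\sum_{a=1}^\lambda\kappa(ka)\cos\frac{2\pi kab}q\,.
$$
If $q\nmid k$, the inner sum is $O(q/T)$ by partial summation. All such terms together give $O(n^{-1/6})$.
The terms with $q\mid k$ are nonnegative. If $\lambda\ge T$ and $k=q$, the inner sum is at least $1/(4q)$,
so these terms give at least $\sum_{q,b}(4q^2)^{-1}\gg\log n$.
It remains to sum over the $a_1\le2\log^4n$ numbers $\lambda_p$.
\end{proof}

Lemmas \ref{l:many} and \ref{l:arcs} show that $\Omega\ge(\log n)^{4-o(1)}$ in all cases.
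Lemma \ref{l:Odlyzko} and Theorem \ref{t:BK} give $\log f^\downarrow(n)\ll\log^4n$. This proves Theorem \ref{t:ES}.

By Lemma \ref{l:Odlyzko} again, every polynomial (\ref{f:cos}) with $\sum_{k\ge1}a_k\ge n$ has
$a_0\ge(\log n)^{3-o(1)}$. This covers the polynomials of degree $n$.
With the upper bound of Theorem \ref{t:BK} we obtain Theorem \ref{t:cos}.

\begin{remark}
The exponent in Theorem \ref{t:main} is sharp as well. For a polynomial (\ref{f:cos}),
$$
    2\sin\theta\,\Big(a_0+\sum_{k\ge1}a_k\cos2k\theta\Big)
        =(2a_0-a_1)\sin\theta+\sum_{k\ge1}(a_k-a_{k+1})\sin(2k+1)\theta
$$
is a sum of $2a_0$ sines that is nonnegative on $[0,\pi]$.
So the largest possible frequency in a sum of $K$ sines that is nonnegative on $[0,\pi]$ is $\exp(K^{1/3+o(1)})$.
\end{remark}

\end{document}
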